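\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Db}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\newterm}{\textsf}

\title[Rouquier dimension of Fermat hypersurfaces]{Rouquier dimension of products of Fermat hypersurfaces: a proof by Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

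\begin{abstract}
We give a short proof of the bounds of M.\ Ballard, D.\ Favero, and L.\ Katzarkov for the Rouquier dimension of a product of weighted Fermat hypersurfaces. It compares projective and injective Koszul resolutions over a finite-dimensional algebra and uses no factorizations, singularity categories, or dg-categories. In particular, we recover their theorem that the product of two Fermat elliptic curves and the Fermat $K3$ surface has Rouquier dimension four.
\end{abstract}

\maketitle

\section{Introduction}

The Rouquier dimension of a triangulated category counts the cones needed to build all of its objects from a single one. For the derived category of a variety, R.\ Rouquier showed that it is at least the dimension of the variety \cite{Rou}, and D.\ Orlov conjectured equality in the smooth case \cite{OrlDim}. See \cite{KP} for a recent account of what is known. One of the more surprising cases is due to M.\ Ballard, D.\ Favero, and L.\ Katzarkov. Throughout, $k$ is an algebraically closed field of characteristic zero.

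\begin{theorem}[{\cite[Theorem 1.6]{BFK}}] \label{thm: EEK}
Let $E \subset \mathbb P^2$ be the Fermat cubic and $S \subset \mathbb P^3$ the Fermat quartic. Then $\rdim \Db(E \times E \times S) = 4$.
\end{theorem}

They deduce this from a general estimate. A \newterm{weight sequence} is a tuple $\bd = (d_0,\ldots,d_n)$ of integers $d_i \geq 2$. To it one attaches
\begin{gather*}
 Y_{\bd} := \Big\{ \sum x_i^{d_i} = 0 \Big\} \subset \mathbb A^{n+1} \setminus 0, \qquad
 G_{\bd} := \{ \lambda \in \mathbb G_m^{n+1} \mid \lambda_0^{d_0} = \cdots = \lambda_n^{d_n} \}, \\
 Z_{\bd} := [Y_{\bd}/G_{\bd}], \qquad
 \Lambda_{\bd} := A_{d_0-1} \otimes \cdots \otimes A_{d_n-1},
\end{gather*}
where $A_m$ is the path algebra of the linearly oriented quiver with $m$ vertices. The sequence is \newterm{nonpositive} if $\sum 1/d_i \leq 1$. It is \newterm{ADE} if, up to order, it is obtained from $(a)$, $(3,3)$, $(3,4)$, or $(3,5)$ by adjoining any number of $2$'s. Let $q(\bd)$, respectively $h(\bd)$, be the least number of parts in a partition of $\bd$ into nonpositive, respectively ADE, sequences.

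\begin{theorem}[{\cite[Theorem 5.18]{BFK}}] \label{thm: main}
Let $\bd = (d_0,\ldots,d_n)$ be a weight sequence. For every partition $\bd = \coprod_{r=1}^s \bd_r$ into nonpositive sequences with at least two entries each,
\begin{equation} \label{eq: main}
 n+1-2s \;\leq\; \rdim \Db\Big(\prod_{r=1}^s Z_{\bd_r}\Big) \;\leq\; \rdim \Db(\Lambda_{\bd}) \;\leq\; h(\bd)-1.
\end{equation}
Whether or not such a partition exists, $n+1-2q(\bd) \leq \rdim \Db(\Lambda_{\bd}) \leq h(\bd)-1$.
\end{theorem}

The conventions of \cite{BFK} also admit parts with one entry and weights equal to $1$. We exclude these from \eqref{eq: main} only because the former make the stack empty and the latter make the algebra zero.

The purpose of this paper is to give a simpler proof of both theorems. The substance lies in the middle inequality of \eqref{eq: main}. In \cite{BFK}, one identifies $\Db(\Lambda_{\bd})$ with a category of graded matrix factorizations by the product theorem of \cite{BFK1}, compares factorizations with sheaves by a dg version of Orlov's theorem \cite{OrlSing}, and passes to products by B.\ To\"en's derived Morita theory \cite{Toe}. The first step can be replaced by a theorem of M.\ Futaki and K.\ Ueda \cite{FU}, see also \cite{KLM,HIMO}, but the argument then still runs through the singularity category and Orlov's theorem.

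We work instead with the modules $k[x_i]/(x_i^{d_i})$ over a finite-dimensional truncation of the ring $k[x_0,\ldots,x_n]/(\sum x_i^{d_i})$. The Koszul complex on the variables other than $x_i$ is a projective resolution of such a module, and its dual is an injective resolution. In Section~\ref{sec: koszul} we read off one semi-orthogonal decomposition from each. Nonpositivity says exactly that
\[
 \deg \prod_{j \neq i} x_j \;\leq\; \deg x_i^{d_i-1},
\]
and this inequality places a component of the second decomposition inside a component of the first. The middle inequality follows, with no computation of sheaf cohomology. For $\bd=(2,3,5)$ the two components can be made equal. This yields the derived equivalence between $A_2 \otimes A_4$ and $E_8$, which is the only exceptional equivalence we need. Section~\ref{sec: gt} completes the proof.

Beyond standard homological algebra, we quote three general results, all stated in Section~\ref{sec: gt}: Rouquier's lower bound, Gabriel's theorem, and the compatibility of derived equivalences with tensor products. We do not use or reprove the results of \cite{BFK} on categories of factorizations.

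Several ingredients come from earlier work. The plan of comparing with $\Lambda_{\bd}$ and regrouping its factors into Dynkin algebras is that of \cite{BFK}, and truncation by degree is the basic device of \cite{OrlSing}. The algebras $\Gamma_I$ below are studied in \cite{HIMO}. Our sets $W$ and $B$ index known exceptional collections, the first on $Z_{\bd}$ \cite{GL,IU,HIMO} and the second in the singularity category \cite{FU,KLM,HIMO}, where the perfectness of $k[x_i]/(x_i^{d_i})$ is a familiar tool. Lemma~\ref{lem: Dynkin} is a form of the diagonal argument of \cite{Rou,BF,EL}; see \cite{Ela} for related computations with tensor powers of $A_m$. What we have not found elsewhere is the direct comparison in Section~\ref{sec: koszul}.

\section{Background} \label{sec: background}

We write $\Db(Z)$ for the bounded derived category of coherent sheaves on a stack, and $\Db(\Gamma)$ for that of finite-dimensional right modules over an algebra. Unadorned tensor products are over $k$.

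\subsection{Semi-orthogonal decompositions}

The subcategory \newterm{generated} by a class of objects is the smallest strictly full triangulated subcategory containing it. For two such subcategories of $\mathcal T$, we write $\mathcal T = \langle \mathcal A, \mathcal B \rangle$ if $\Hom(\mathcal B,\mathcal A)=0$ and together they generate $\mathcal T$. Every object $X$ then lies in a triangle $X_{\mathcal B} \to X \to X_{\mathcal A}$ with outer terms in $\mathcal B$ and $\mathcal A$, and we have $\mathcal A \cong \mathcal T/\mathcal B$ and $\mathcal B \cong \mathcal T/\mathcal A$; see \cite{Bon}. In particular, an exact functor that kills one component has the same essential image as its restriction to the other.

An exact functor is \newterm{dense} if every object of its target is a summand of an object in its essential image.

\subsection{Fermat rings and their truncations}

Fix a weight sequence $\bd$ with $n \geq 1$. The character group of $G_{\bd}$ is
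\[
 L := (\Z e_0 \oplus \cdots \oplus \Z e_n)/(d_ie_i - d_je_j).
\]
Let $c$ be the common value of the $d_ie_i$, and define $\deg: L \to \mathbb Q$ by $\deg e_i = 1/d_i$. Let $L_+$ be the submonoid generated by the $e_i$, and write $l \leq l'$ if $l'-l \in L_+$. A subset $I \subset L_+$ is a \newterm{lower set} if $0 \leq l \leq l' \in I$ implies $l \in I$. The ring
\[
 R := k[x_0,\ldots,x_n]/(x_0^{d_0} + \cdots + x_n^{d_n})
\]
is $L$-graded, with $x_i \in R_{e_i}$.

For $l \in L$, let $P_l := R(-l)$, and let $J_l$ be the graded $k$-dual of $R(l)$. Thus $(P_l)_m = R_{m-l}$ and $(J_l)_m = (R_{l-m})^*$. For a finite set $I \subset L$, put
\[
 \Gamma_I := \op{End}\Big(\bigoplus_{l \in I} P_l\Big) = \bigoplus_{l,l' \in I} R_{l-l'}.
\]
This algebra is triangular with copies of $k$ on the diagonal, so it has finite global dimension. The functor $M \mapsto \bigoplus_{l \in I} M_l$ from graded $R$-modules to $\Gamma_I$-modules is exact. We call it \newterm{restriction} and omit it from the notation. For $l \in I$, the $P_l$ restrict to the indecomposable projectives and the $J_l$ to the indecomposable injectives. Either family generates $\Db(\Gamma_I)$, and
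\begin{equation} \label{eq: homs}
 \Hom_{\Gamma_I}(P_l,P_{l'}) = R_{l-l'} = \Hom_{\Gamma_I}(J_l,J_{l'}) \qquad (l,l' \in I),
\end{equation}
compatibly with composition. Hence, for $I' \subset I$, the $P_l$ with $l \in I'$ generate a copy of $\Db(\Gamma_{I'})$, and so do the $J_l$ with $l \in I'$.

\begin{lemma} \label{lem: unique}
Suppose $\sum a_je_j = \sum a'_je_j$ in $L$, where $0 \leq a_j < d_j$ and $0 \leq a'_j$ for all $j$. Then $a_j=a'_j$ for all $j$.
\end{lemma}

\begin{proof}
We have $a'_j - a_j = t_jd_j$ for integers $t_j$ with sum zero, and the hypotheses force every $t_j \geq 0$.
\end{proof}

Let $l=\sum a_je_j$ and $l' = \sum a'_je_j$ with $0 \leq a_j,a'_j<d_j$. By the lemma, $R_{l-l'}$ has the single monomial $x^{a-a'}$ as a basis if $a_j \geq a'_j$ for all $j$, and is zero otherwise. So if $I$ consists of such elements, then $\Gamma_I$ is the incidence algebra of $I$ with the coordinatewise order. In particular, the box
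\[
 B := \Big\{ \sum b_je_j \;\Big|\; 0 \leq b_j \leq d_j-2 \Big\}
\]
has $\Gamma_B \cong \Lambda_{\bd}$. The lemma also shows that $B$ is a lower set.

\subsection{Sheaves on products} \label{subsec: products}

Take weight sequences $\bd_1,\ldots,\bd_s$ with at least two entries each, and mark the data attached to $\bd_r$ by a subscript $r$. Put $Z := \prod Z_{\bd_r}$. The ring $\mathbf R := \bigotimes R_r$ is graded by $\mathbf L := \prod L_r$; set $\mathbf L_+ := \prod L_{r,+}$. The scheme $Y := \prod Y_{\bd_r}$ is smooth and open in $\op{Spec} \mathbf R$. A graded $\mathbf R$-module defines an equivariant sheaf on $Y$, that is, a sheaf on $Z$, which we call its \newterm{sheafification}. The following is standard.

\begin{lemma} \label{lem: free}
Every $F \in \Db(Z)$ is a summand of the sheafification of a bounded complex of finite sums of modules $\mathbf R(-l)$ with $l \in \mathbf L_+$.
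\end{lemma}

\begin{proof}
Represent $F$ by a bounded complex of coherent sheaves. Since $Y$ is quasi-affine, this is the sheafification of its complex of sections over $Y$, hence of a finitely generated graded subcomplex $M$. The scheme $Y$ is covered by the nonvanishing loci of the products of $s$ variables, one from each $R_r$. A high power of such a product carries any given homogeneous element of $M$ into a degree in $\mathbf L_+$. We may therefore replace $M$ by $\bigoplus_{l \in \mathbf L_+} M_l$.

Now $M$ has a bounded above resolution by finite sums of $\mathbf R(-l)$ with $l \in \mathbf L_+$. Let $F_t$ be the sheafification of its terms in cohomological degrees $\geq -t$. For large $t$ there is a triangle $F_t \to F \to F'[t+1]$ with $F'$ a coherent sheaf. The Ext groups between coherent sheaves on $Z$ are the invariant parts of those on the smooth scheme $Y$, so they vanish in degrees above $2\dim Y$. Hence $F \to F'[t+1]$ is zero for large $t$, and $F$ is a summand of $F_t$.
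\end{proof}

\section{Koszul complexes and a comparison of derived categories} \label{sec: koszul}

\subsection{Two semi-orthogonal decompositions}

We return to a single weight sequence with $n \geq 1$, not necessarily nonpositive. For a set $T$ of indices, write $e_T := \sum_{j \in T} e_j$. Put
\[
 u_i := \sum_{j \neq i} e_j, \qquad v_i := (d_i-1)e_i, \qquad
 W := \{ l \in L_+ \mid l \not\geq u_i \text{ for all } i \}.
\]
The set $W$ is finite. Indeed, every $l \in L_+$ has the form $\sum a_je_j + tc$ with $0 \leq a_j<d_j$ and $t \geq 0$, and $t \geq n$ gives $l \geq \sum_{j \neq 0} d_je_j \geq u_0$.

\begin{definition}
For $m \in L$, let $C_{i,m}$ be the twist by $-m$ of the module
\[
 R/(x_j \mid j \neq i) = k[x_i]/(x_i^{d_i}).
\]
It has one basis vector in each of the degrees $m, m+e_i, \ldots, m+v_i$.
\end{definition}

The ring $R$ is free over $k[x_j \mid j \neq i]$, so the Koszul complex on these variables gives an exact sequence
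\begin{equation} \label{eq: proj}
 0 \to P_{m+u_i} \to \cdots \to \bigoplus_{j \neq i} P_{m+e_j} \to P_m \to C_{i,m} \to 0,
\end{equation}
with one summand $P_{m+e_T}$ for each $T \not\ni i$. The graded $k$-dual of $C_{i,-m-v_i}$ is $C_{i,m}$. Dualizing its resolution gives an exact sequence
\begin{equation} \label{eq: inj}
 0 \to C_{i,m} \to J_{m+v_i} \to \bigoplus_{j \neq i} J_{m+v_i-e_j} \to \cdots \to J_{m+v_i-u_i} \to 0,
\end{equation}
with one summand $J_{m+v_i-e_T}$ for each $T \not\ni i$.

\begin{proposition} \label{prop: two}
Let $I$ be a finite lower set containing $B$. Consider the following subcategories of $\Db(\Gamma_I)$:
\begin{itemize}
 \item $\mathcal U$, generated by the $C_{i,m}$ with $m \in L_+$ and $m+u_i \in I$;
 \item $\mathcal V$, generated by the $C_{i,m}$ with $m \in L_+$ and $m+v_i \in I$;
 \item $\mathcal P \cong \Db(\Gamma_{W \cap I})$, generated by the $P_w$ with $w \in W \cap I$;
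 \item $\mathcal J \cong \Db(\Lambda_{\bd})$, generated by the $J_b$ with $b \in B$.
\end{itemize}
Then $\Db(\Gamma_I) = \langle \mathcal P, \mathcal U \rangle = \langle \mathcal V, \mathcal J \rangle$.
\end{proposition}

\begin{proof}
\emph{The first decomposition.} If $m \in L_+$ and $m+u_i \in I$, then all the indices in \eqref{eq: proj} lie in $I$, so it restricts to a projective resolution. Every $l \in I \setminus W$ has the form $m+u_i$ with $m \in L_+$, and \eqref{eq: proj} builds $P_l$ from $C_{i,m}$ and projectives whose indices have smaller degree. By induction on degree, $\mathcal P$ and $\mathcal U$ generate $\Db(\Gamma_I)$.

Let $C_{i,m}$ be one of the generators of $\mathcal U$, and let $w \in I$. The Koszul complex is self-dual, so $\op{Ext}^*_{\Gamma_I}(C_{i,m},P_w)$ is the part of $k[x_i]/(x_i^{d_i})$ in degree $m+u_i-w$. Suppose this is nonzero. Then $m+u_i-w = te_i$ with $0 \leq t<d_i$, and so
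\[
 w+c = m + (d_i-1-t)e_i + (e_0 + \cdots + e_n) = \sum a_je_j \quad \text{with all } a_j \geq 1.
\]
As $w \in L_+$, the element $w+c$ also has a nonnegative expression in which the coefficient of $e_0$ is at least $d_0$. By Lemma~\ref{lem: unique}, $a_p \geq d_p$ for some $p$. Subtracting $c = d_pe_p$ gives $w \geq u_p$, so $w \notin W$. Thus $\Hom(\mathcal U,\mathcal P)=0$.

\emph{The second decomposition.} Let $\mathcal J'$ be generated by the $J_l$ with $l \in I \setminus B$. Since $B$ is a lower set, \eqref{eq: homs} gives $\Db(\Gamma_I) = \langle \mathcal J', \mathcal J \rangle$. We show that $\mathcal J' = \mathcal V$.

Let $m \in L_+$ and $m+v_i \in I$. No index in \eqref{eq: inj} lies in $B$. Otherwise $b+e_T = m+v_i$ for some $b \in B$ and $T \not\ni i$. On the left, each $e_j$ has coefficient less than $d_j$ and $e_i$ has coefficient at most $d_i-2$. On the right, $e_i$ has coefficient at least $d_i-1$. This contradicts Lemma~\ref{lem: unique}. As $I$ is a lower set, each index $l$ in \eqref{eq: inj} therefore lies in $I \setminus B$ or outside $L_+$, and in the latter case $J_l$ restricts to zero. Hence $\mathcal V \subset \mathcal J'$.

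Conversely, every $l \in I \setminus B$ has the form $m+v_i$ with $m \in L_+$, and \eqref{eq: inj} builds $J_l$ from $C_{i,m}$ and injectives whose indices lie in $I \setminus B$ and have smaller degree. By induction on degree, $\mathcal J' \subset \mathcal V$.
\end{proof}

\subsection{Products of Fermat hypersurfaces and the $E_8$ quiver}

We apply Proposition~\ref{prop: two} twice, first with $\mathcal V \subset \mathcal U$ and then with $\mathcal V = \mathcal U$.

\begin{proposition} \label{prop: dense}
Let $\bd = \coprod_{r=1}^s \bd_r$ be a partition into nonpositive sequences with at least two entries each. There is a dense functor $\Db(\Lambda_{\bd}) \to \Db(\prod_r Z_{\bd_r})$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{subsec: products}. Call a number $N$ \emph{large} if, for every $r$, the finite lower set $I_r := \{ l \in L_{r,+} \mid \deg l \leq N \}$ contains $W_r \cup B_r$. For any weight sequence,
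\[
 \deg v_i - \deg u_i = 1 - \sum_j \frac{1}{d_j}.
\]
So nonpositivity gives $\mathcal V_r \subset \mathcal U_r$ in $\Db(\Gamma_{I_r})$.

Put $\Gamma := \bigotimes \Gamma_{I_r}$, which again has finite global dimension. Let $\mathcal P \subset \Db(\Gamma)$ be generated by the products $M_1 \otimes \cdots \otimes M_s$ with $M_r \in \mathcal P_r$ for every $r$, and let $\mathcal U$ be generated by those with $M_r \in \mathcal U_r$ for at least one $r$. Define $\mathcal J$ in the same way as $\mathcal P$, and $\mathcal V$ in the same way as $\mathcal U$. Then
\[
 \Db(\Gamma) = \langle \mathcal P, \mathcal U \rangle = \langle \mathcal V, \mathcal J \rangle, \qquad \mathcal V \subset \mathcal U.
\]
Here generation follows by applying Proposition~\ref{prop: two} to one factor of an indecomposable projective at a time, and orthogonality follows from the K\"unneth formula. The category $\mathcal J$ is generated by injectives whose sum has endomorphism algebra $\bigotimes \Gamma_{B_r}$, so $\mathcal J \cong \Db(\Lambda_{\bd})$.

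We may identify $\Db(\Gamma)$ with the homotopy category of bounded complexes of finite sums of $\mathbf R(-l)$ with $l \in \prod I_r$. Sheafification then defines an exact functor
\[
 \Phi_N : \Db(\Gamma) \to \Db(Z),
\]
which takes $M_1 \otimes \cdots \otimes M_s$ to the exterior product of the sheafified projective resolutions of the $M_r$. Each generator of $\mathcal U_r$ is resolved by a whole Koszul complex \eqref{eq: proj}. This complex is exact on $Y_{\bd_r}$, since $C_{i,m}$ is supported at the origin. Thus $\Phi_N$ kills $\mathcal U$, and hence $\mathcal V$. The two decompositions give equalities of essential images
\[
 \Phi_N(\mathcal P) = \Phi_N(\Db(\Gamma)) = \Phi_N(\mathcal J).
\]
The left side consists of the sheafified bounded complexes of finite sums of $\mathbf R(-w)$ with $w \in \prod W_r$, so it is the same for all large $N$. By Lemma~\ref{lem: free}, every object of $\Db(Z)$ is a summand of an object of the middle term for some large $N$. Therefore $\Phi_N|_{\mathcal J}$ is dense for each large $N$.
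\end{proof}

The next equivalence is well known; see \cite{Lad,KLM,BFK}.

\begin{proposition} \label{prop: E8}
The algebra $A_2 \otimes A_4$ is derived equivalent to the path algebra of a quiver of type $E_8$.
\end{proposition}

\begin{proof}
Take $\bd=(2,3,5)$, so that $\Lambda_{\bd} = A_2 \otimes A_4$. Then $L = \Z$, with
\[
 (e_0,e_1,e_2) = (15,10,6), \qquad (u_0,u_1,u_2) = (16,21,25), \qquad v_i = u_i-1.
\]
The largest element of $B$ is $28$. Let
\[
 I := L_+ \cap \{0,\ldots,28\} = \{0,6,10,12,15,16,18,20,21,22,24,25,26,27,28\}.
\]
Since $29 \notin L_+$, the conditions $m+u_i \in I$ and $m+v_i \in I$ are equivalent for $m \in L_+$. Hence $\mathcal U = \mathcal V$, and Proposition~\ref{prop: two} gives
\[
 \Db(\Lambda_{\bd}) \cong \Db(\Gamma_I)/\mathcal U \cong \Db(\Gamma_{W \cap I}).
\]
Finally, $W \cap I = \{0;\ e_0;\ e_1,2e_1;\ e_2,2e_2,3e_2,4e_2\}$. By the discussion after Lemma~\ref{lem: unique}, $\Gamma_{W \cap I}$ is the path algebra of a star with arms of lengths $1$, $2$, and $4$. This is $E_8$.
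\end{proof}

\section{Applications to Rouquier dimension} \label{sec: gt}

\subsection{Preliminaries}

For an object $G$ of a triangulated category $\mathcal T$, let $\langle G \rangle_0$ consist of the summands of finite sums of shifts of $G$. Let $\langle G \rangle_t$ consist of the summands of objects $X$ lying in a triangle $X' \to X \to X''$ with $X' \in \langle G \rangle_{t-1}$ and $X'' \in \langle G \rangle_0$. The \newterm{Rouquier dimension} $\rdim \mathcal T$ is the least $t$ such that $\mathcal T = \langle G \rangle_t$ for some $G$. An exact functor $\Phi$ maps $\langle G \rangle_t$ into $\langle \Phi G \rangle_t$, so
\begin{equation} \label{eq: dense}
 \rdim \mathcal T' \leq \rdim \mathcal T \quad \text{whenever there is a dense functor } \mathcal T \to \mathcal T'.
\end{equation}

We quote the following results.
\begin{itemize}
 \item (Rouquier, \cite[Proposition 7.16]{Rou}.) If $X$ is a reduced separated scheme of finite type over $k$, then $\rdim \Db(X) \geq \dim X$.
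 \item (Gabriel, \cite{Gab}.) A quiver of type ADE has finitely many indecomposable representations up to isomorphism.
 \item (Rickard, \cite[Theorem 2.1]{Ric}.) If $\Gamma$ and $\Gamma'$ are derived equivalent finite-dimensional $k$-algebras, then so are $\Gamma \otimes \Lambda$ and $\Gamma' \otimes \Lambda$ for any finite-dimensional $k$-algebra $\Lambda$.
\end{itemize}

\begin{lemma} \label{lem: Dynkin}
If $Q_1,\ldots,Q_h$ are quivers of type ADE, then
\[
 \rdim \Db(kQ_1 \otimes \cdots \otimes kQ_h) \leq h-1.
\]
\end{lemma}

\begin{proof}
Let $D$ be the sum of the indecomposable $kQ_1$-modules. As $kQ_1$ is hereditary, every complex is the sum of its shifted cohomology modules, so $\Db(kQ_1) = \langle D \rangle_0$.

Put $\Lambda := kQ_2 \otimes \cdots \otimes kQ_h$. A path algebra has a standard projective bimodule resolution of length one, with terms indexed by the arrows and the vertices. The tensor product of these resolutions is an exact sequence
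\[
 0 \to T_{h-1} \to \cdots \to T_0 \to \Lambda \to 0,
\]
where each $T_p$ is a finite sum of bimodules $\Lambda\epsilon \otimes \epsilon'\Lambda$ with $\epsilon,\epsilon'$ idempotent. It splits as a sequence of left modules. So it stays exact under $M \otimes_{\Lambda} -$ for any bounded complex $M$ of $(kQ_1 \otimes \Lambda)$-modules. Each $M \otimes_\Lambda T_p$ is a finite sum of complexes $M\epsilon \otimes \epsilon'\Lambda$ with $M\epsilon \in \Db(kQ_1)$, and so lies in $\langle D \otimes \Lambda \rangle_0$. Hence $M \in \langle D \otimes \Lambda \rangle_{h-1}$.
\end{proof}

\subsection{The bounds for weighted Fermat hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Raising a weight cannot decrease $\rdim \Db(\Lambda_{\bd})$. Indeed, restriction of representations from a larger box to a smaller one is exact, and extension by zero is an exact right inverse, so \eqref{eq: dense} applies.

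For the upper bound, partition $\bd$ into $h(\bd)$ ADE sequences, and raise each part $(2,\ldots,2,3,3)$ or $(2,\ldots,2,3,4)$ to $(2,\ldots,2,3,5)$. Since $A_1=k$, each part now contributes a factor $A_m$ or $A_2 \otimes A_4$. Proposition~\ref{prop: E8}, Rickard's theorem, and Lemma~\ref{lem: Dynkin} give $\rdim \Db(\Lambda_{\bd}) \leq h(\bd)-1$.

The middle inequality of \eqref{eq: main} follows from Proposition~\ref{prop: dense} and \eqref{eq: dense}.

For the first inequality, let $X \subset \prod Z_{\bd_r}$ be the open substack on which no coordinate vanishes. The groups $G_{\bd_r}$ act freely there, and the coordinates $x_i^{d_i}$ identify $X$ with a product of nonempty open subsets of hyperplanes in projective spaces. Thus $X$ is a variety of dimension $n+1-2s$. Bounded complexes of coherent sheaves extend from $X$, as in the proof of Lemma~\ref{lem: free}, so restriction to $X$ is dense. Now apply Rouquier's bound and \eqref{eq: dense}.

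Finally, take a partition into $q(\bd)$ nonpositive sequences, and let $t$ of them have one entry. Lowering those entries to $2$ deletes their factors from $\Lambda_{\bd}$. Applying \eqref{eq: main} to the remaining parts gives
\begin{equation} \label{eq: singletons}
 \rdim \Db(\Lambda_{\bd}) \geq (n+1-t) - 2(q(\bd)-t) = n+1-2q(\bd)+t.
\end{equation}
If no parts remain, the right side is zero and \eqref{eq: singletons} still holds.
\end{proof}

When the outer bounds meet, Orlov's conjecture follows, also for coarser gradings. The groups allowed in \cite{BFK} contain the identity component of $G_{\bd_r}$, so they are among the groups $H_r$ below.

\begin{corollary}[{\cite[Corollary 5.19]{BFK}}] \label{cor: Orlov}
Suppose that $n+1-2q(\bd) = h(\bd)-1$. Let $\bd = \coprod_r \bd_r$ be a partition into $q(\bd)$ nonpositive sequences, and let $H_r \subset G_{\bd_r}$ be closed subgroups of finite index. Then $Z' := \prod_r [Y_{\bd_r}/H_r]$ satisfies
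\[
 \rdim \Db(Z') = \rdim \Db(\Lambda_{\bd}) = n+1-2q(\bd) = \dim Z'.
\]
\end{corollary}

\begin{proof}
By \eqref{eq: singletons} and the upper bound, no part has a single entry. So Theorem~\ref{thm: main} proves the claim for $Z = \prod Z_{\bd_r}$. The map $\pi: Z' \to Z$ is a torsor under the finite group $\prod G_{\bd_r}/H_r$. Each $F \in \Db(Z)$ is a summand of $\pi_*\pi^*F$ by averaging over this group, and each $F' \in \Db(Z')$ is a summand of $\pi^*\pi_*F' \cong \bigoplus_g g^*F'$. Thus $\pi_*$ and $\pi^*$ are both dense, and $\rdim \Db(Z') = \rdim \Db(Z)$ by \eqref{eq: dense}.
\end{proof}

\begin{example}
As in \cite{BFK}, consider the sequence with ten entries
\[
 \bd = (3,3,3) \amalg (3,3,3) \amalg (4,4,4,4).
\]
This partition shows $q(\bd) \leq 3$. Regrouping the entries into $(3,3)$ and four copies of $(3,4)$ shows $h(\bd) \leq 5$. By Theorem~\ref{thm: main},
\[
 4 \leq 10-2q(\bd) \leq h(\bd)-1 \leq 4,
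\]
so Corollary~\ref{cor: Orlov} applies. Take each $H_r$ to be the subgroup of scalars. Then $Z' = E \times E \times S$, which proves Theorem~\ref{thm: EEK}.
\end{example}

\end{document}
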